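# A short proof of existence, screening and stability for the Bogolyubov pair correlation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Velázquez and Winter proved that the stationary pair correlation of a stable homogeneous plasma exists, satisfies a Debye screening estimate and, for soft potentials, is linearly stable. We give a short self-contained proof of all three statements. The Langmuir resonance is handled by one integration-by-parts identity, and stability by dominated convergence. The hypotheses are weaker, and the screening estimate holds without loss in the exponent.

## 1. The result

Let $f$ be a probability density on $\mathbb R^3$ and $\phi$ a real radial potential. Put $\xi=v_1-v_2$. A pair correlation $g(x,v_1,v_2)$ is *symmetric* if $g(x,v_1,v_2)=g(-x,v_2,v_1)$. Its marginal is $h(x,v_1)=\int g\,dv_2$. Bogolyubov's equation is

$$
\begin{aligned}
\partial_tg+\xi\cdot\nabla_xg={}&\nabla f(v_1)\cdot\!\int\!\nabla\phi(x+y)h(y,v_2)\,dy+\nabla f(v_2)\cdot\!\int\!\nabla\phi(y-x)h(y,v_1)\,dy\\
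&+\nabla\phi(x)\cdot(\nabla_{v_1}-\nabla_{v_2})\big(f(v_1)f(v_2)\big).
\end{aligned}\tag{1}
$$

As in [VW, Definition 2.5], a *Bogolyubov correlation* is a symmetric, stationary, distributional solution such that

- $\int|g|\,dv_2$ is locally integrable;
- $\sup_{|v|\le R}\|h(\cdot,v)\|_{L^2}<\infty$ for every $R$;
- $g(x-t\xi,v_1,v_2)\to0$ almost everywhere as $t\to\infty$.

We use $\hat g(k)=\int e^{-ik\cdot x}g\,dx$ and write $k=r\omega$ with $r=|k|$, and $V=V(r)=\hat\phi(k)$. Define

$$
F(\omega,u)=\int_{\omega\cdot v=u}f,\qquad PG(u)=\int\frac{G(s)\,ds}{s-u+i0},\qquad \alpha=PF',\qquad \varepsilon=1-V\alpha,
$$

where $F'=\partial_uF$. Let $\Omega_1,\Omega_2,\Omega_3$ be the rotation fields on the sphere.

Throughout, $f\in C^8$, and its derivatives of order $0$ to $8$ decay faster than every power. There are two cases.

**(S) Soft case.** $\phi$ is a Schwartz function, and $\varepsilon\ne0$ for all $r\ge0$, $\omega\in S^2$, $u\in\mathbb R$.

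**(C) Coulomb case.** $V=r^{-2}$; other positive constants reduce to this by dilating $x$. The Penrose condition $\alpha\notin[0,\infty)$ holds everywhere. For some $\gamma\in[0,1]$ and all large $|u|$, the ratio $\theta=-F/F'$ satisfies

$$
|Z_1\cdots Z_j\theta|\le C|u|^{-\gamma}\qquad\big(0\le j\le5,\ \ Z_1,\dots,Z_j\in\{u\partial_u,\Omega_1,\Omega_2,\Omega_3\}\big).\tag{2}
$$

Every nondegenerate Gaussian satisfies (C) with $\gamma=1$. The density $ce^{-\langle v\rangle}$, where $\langle v\rangle=(1+|v|^2)^{1/2}$, satisfies it with $\gamma=0$.

Let $d=x\cdot\xi/|\xi|$, let $b=x-d\xi/|\xi|$ be the impact parameter, and put $d_-=\max(0,-d)$ and $\ell=|b|+d_-$.

**Theorem.**

**(a) Existence.** In both cases there is a Bogolyubov correlation $g_B$, given by (6)–(8) below.

**(b) Screening.** It satisfies

$$
|g_B|\le\frac{C_R}{|\xi|\,\ell\,(1+\ell)^{\gamma}}\quad\text{in case (C), for }|v_1|,|v_2|\le R,
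$$

$$
|g_B|\le\frac{C}{|\xi|\,(1+\ell)^{3}}\quad\text{in case (S), for all }v_1,v_2.
$$

**(c) Stability.** Assume (S), let $f$ be Schwartz, and let $g_0\in\mathcal S(\mathbb R^9)$ be symmetric. Then (1) has a unique solution $g\in C^1([0,\infty);\mathcal S)$ with datum $g_0$. As $t\to\infty$, $g(t)\to g_B$ in $\mathcal D'(\mathbb R^9)$, and for every $v$

$$
\nabla_v\cdot\iint\nabla\phi(x)\,g(t,x,v,v')\,dv'dx\ \longrightarrow\ \nabla_v\cdot\iint\nabla\phi(x)\,g_B(x,v,v')\,dv'dx .
$$

### Previous results

The formula for $g_B$ was found formally by Lenard [L] and by Oberman and Williams [OW]. The best rigorous results I know are Theorems 2.20–2.22 of Velázquez and Winter [VW]. They prove (a) and (c) under stronger hypotheses. They prove (b) with $\gamma-\delta$ in place of $\gamma\in\{0,1\}$, and with $2-\delta$ in place of $3$, for every $\delta>0$. Section 7 checks that the theorem above contains all three of theirs.

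Duerinckx and Saint-Raymond [DS] and Duerinckx [D] later obtained the limiting flux by resolvent methods, as part of a derivation from particle dynamics. They work on the torus, with small smooth potentials and convergence that is weak in time. I know of no other proof of (a) or (b) for Coulomb interaction.

### What is new

1. **The resonance.** For small $k$ the Coulomb dielectric function nearly vanishes. The proof in [VW] locates the zeros of $\operatorname{Re}\varepsilon$, rescales by the exponentially small width of each peak, and uses four assumptions on the rescaled profile. Here every parameter derivative is traded for a derivative in the integration variable, and only an integrable logarithm remains. The zeros, the widths and three of the four assumptions are not needed.
2. **Stability.** The proof in [VW] inverts a double Laplace transform, shifts contours and takes limits of singular oscillatory terms one at a time. It does so once for $g$ and again for the flux. Here a single absolutely convergent formula for the marginal gives both limits, with no analyticity assumption.

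From [VW] I keep the half-line formula (8) and the idea of a cancellation between the two particles. The factorization in Section 6 is Rostoker's superposition principle [R], also used in [VW]. The Volterra resolvent is standard in Landau damping; see [MV, HNR]. No result of these papers is assumed.

## 2. Preliminaries and the formula

We use two standard facts about the Cauchy integral. For $\operatorname{Im}z<0$,

$$
PG(z)=\int\frac{G(s)\,ds}{s-z}=-i\int_0^\infty e^{-isz}\Big(\int e^{isu}G(u)\,du\Big)ds.\tag{3}
$$

**(P1)** $|PG(z)|\lesssim\|G\|_1+\|G\|_\infty+\|G'\|_\infty$ for $\operatorname{Im}z\le0$.

**(P2)** On $L^2(\mathbb R)$, $P$ is $-2\pi i$ times the orthogonal projection onto the Hardy space $H^2_-$ of the lower half-plane. Hence $\operatorname{Im}PG=-\pi G$ for real $G$, and $P[\operatorname{Im}\Psi]=-\pi\Psi$ for $\Psi\in H^2_-$.

Write $X=O_j(w)$ if $X$ and its derivatives up to order $j$ are bounded by $Cw$. The allowed derivatives are $r\partial_r$, the rotation fields, and ordinary derivatives in the scalar variables $u,u_1,u_2,\sigma$. Such bounds multiply. If $X=O_j(w)$ and $|X|\gtrsim w$, then $1/X=O_j(1/w)$. Since $P$ commutes with these derivatives, (P1) shows that $G=O_{j+1}(\langle u\rangle^{-2})$ implies $PG=O_j(1)$.

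We have $F=O_8(\langle u\rangle^{-m})$ for every $m$, so $\alpha=O_6(1)$. Insert

$$
\frac1{s-u}=-\sum_{j=0}^{8}\frac{s^j}{u^{j+1}}+\frac{s^9}{u^9(s-u)}
$$

into $\alpha=PF'$, and use $\int F'=0$, $\int sF'=-1$ and $P[s^9F']=O_6(1)$. This gives

$$
\alpha=u^{-2}+u^{-3}q(\omega,u)\qquad(|u|\ge1),\tag{4}
$$

where $q$ stays bounded under up to six of the fields in (2).

In case (S) for all $r$, and in case (C) for $r$ bounded away from $0$, the function $\varepsilon$ is nonzero and tends to $1$ as $r+|u|\to\infty$. On these ranges $|\varepsilon|\gtrsim1$ by compactness, so

$$
1/\varepsilon-1=O_6\big(\langle r\rangle^{-2}\langle u\rangle^{-2}\big),\qquad PS=O_5(1),\qquad\text{where }S=F/|\varepsilon|^2.\tag{5}
$$

For a velocity $v$, write $u=\omega\cdot v$ and $a=\omega\cdot\nabla f(v)$. Subscripts $1,2$ mean evaluation at $v_1,v_2$. Define

$$
n(k,v)=\frac{f(v)}{\varepsilon(k,u)}-Va\,PS(k,u),\tag{6}
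$$

$$
\hat\Gamma(k,v_1,v_2)=irV\,(a_1\bar n_2-a_2n_1),\tag{7}
$$

$$
g_B(x,v_1,v_2)=\int_0^\infty\Gamma(x-t\xi,v_1,v_2)\,dt.\tag{8}
$$

From $F(-\omega,-u)=F(\omega,u)$ we get $n(-k,v)=\overline{n(k,v)}$. Thus $\Gamma$ and $g_B$ are real and symmetric. Moreover, if $\hat h=n-f$, then (7) is the Fourier transform of the right side of (1). Our task is therefore to bound (8) and to show that its marginal has Fourier transform $n-f$.

Only one algebraic identity is needed. Since $\operatorname{Im}\varepsilon=\pi VF'$ and $\operatorname{Im}PS=-\pi S$,

$$
N(u):=\int_{\omega\cdot v=u}n=\bar\varepsilon S-\tfrac1\pi(\operatorname{Im}\varepsilon)PS=-\tfrac1\pi\operatorname{Im}(\varepsilon PS).
$$

So $N$ is real. For fixed $k\neq0$, $\varepsilon$ is bounded and analytic in the lower half-plane, whence $\varepsilon PS\in H^2_-$. By (P2), $PN=\varepsilon PS$, and (6) becomes

$$
n-f=V(n\,PF'-a\,PN).\tag{9}
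$$

## 3. The Langmuir resonance

Assume (C), and put

$$
E=\frac V\varepsilon=\frac1{r^2-\alpha},\qquad\Sigma=F|E|^2,\qquad\Phi=P\Sigma .
$$

Then $n=r^2(fE-a\Phi)$, and

$$
\hat\Gamma=ir\big[a_1f_2\bar E_2-a_2f_1E_1+a_1a_2(\Phi_1-\bar\Phi_2)\big].\tag{10}
$$

**Lemma 1.** For each $M\ge1$ there is $r_0>0$ such that the following hold for $r\le r_0$.

(i) $\sup_uF|E|\lesssim1$, $\ \int\Sigma\,du\lesssim r^{-3}$, and $\int\langle u\rangle^{-1}\Sigma\,du\lesssim r^{-2}$.

(ii) For $|u|,|u_1|,|u_2|\le M$,

$$
E=O_4(1),\qquad\Phi=O_4(r^{\gamma-2}),\qquad\Phi_1-\bar\Phi_2=O_4(r^{\gamma-1}).
$$

*Proof.* Let $0\le\chi\le1$ be smooth, equal to $1$ on $\{1/2\le|\sigma|\le2\}$, and supported in the interior of $J=\{1/4\le|\sigma|\le4\}$. We take $r_0\le1/(8M)$ small.

*Away from resonance.* If $r|u|\notin(1/2,2)$, then

$$
|r^2-\alpha|\gtrsim r^2+\langle u\rangle^{-2}.
$$

For large $|u|$ this follows from $|r^2u^2-1|\ge\frac35(1+r^2u^2)$ and $|u^2\alpha-1|\le\frac14$. For bounded $u$ it follows from the Penrose condition by compactness. Hence $E=O_6(\langle u\rangle^2)$ on this set, which contains $|u|\le M$. Consequently $(1-\chi(ru))\Sigma=O_6(\langle u\rangle^{-2})$. This part of $\Sigma$ contributes $O(1)$ to the integrals in (i) and $O_5(1)$ to $\Phi$.

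*Near resonance.* For $\sigma\in J$, (4) gives

$$
D(\sigma):=\varepsilon(k,\sigma/r)=1-\sigma^{-2}+O_6(r).
$$

So $|\operatorname{Re}\partial_\sigma D|\gtrsim1$ for small $r$. We claim that, for amplitudes $B$ supported in $\operatorname{supp}\chi$,

$$
B=O_5(1)\quad\Longrightarrow\quad\int\frac BD\,d\sigma=O_4(1).\tag{11}
$$

Let $Z$ be an allowed derivative in a variable other than $\sigma$. Since $Z(1/D)=(ZD/\partial_\sigma D)\,\partial_\sigma(1/D)$, integration by parts gives

$$
Z\int\frac BD\,d\sigma=\int\Big[ZB-\partial_\sigma\Big(B\,\frac{ZD}{\partial_\sigma D}\Big)\Big]\frac{d\sigma}{D}.
$$

This is an integral of the same form, with one derivative fewer on the amplitude. After at most four steps, it suffices to bound the integral when $B=O_1(1)$.

The Penrose condition says that $D\notin(-\infty,0]$. With the principal logarithm,

$$
\Big|\int\frac BD\,d\sigma\Big|=\Big|\int\partial_\sigma\Big(\frac B{\partial_\sigma D}\Big)\log D\,d\sigma\Big|\lesssim\int_J\Big(1+\big|\log|\operatorname{Re}D|\big|\Big)d\sigma\lesssim1 .
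$$

The last step holds because, on each component of $J$, $\operatorname{Re}D$ is bounded and has slope bounded away from zero. This proves (11).

Now $\operatorname{Im}E=-\pi F'|E|^2$, so $\Sigma=\pi^{-1}\theta\operatorname{Im}E$. By (2), $\theta(\omega,\sigma/r)=O_5(r^\gamma)$ on $J$. For every real function $p=O_5(1)$ on $J$, (11) therefore gives

$$
T[p]:=\int\chi(rs)\,p(rs)\,\Sigma(s)\,ds=\frac1{\pi r^3}\operatorname{Im}\int\frac{\chi(\sigma)p(\sigma)\theta(\omega,\sigma/r)}{D(\sigma)}\,d\sigma=O_4(r^{\gamma-3}).
$$

The choice $p=1$ gives the two integral bounds in (i). Also, $F|E|\le|\theta|/\pi$ near resonance, and $F|E|\lesssim F\langle u\rangle^2$ away from it. This proves (i).

For (ii), note that $|\sigma-ru|\ge1/8$ on $J$. The resonant part of $\Phi(u)$ is the real number $r\,T[(\sigma-ru)^{-1}]=O_4(r^{\gamma-2})$. Hence the resonant part of $\Phi_1-\bar\Phi_2$ is

$$
r^2(u_1-u_2)\,T\Big[\frac1{(\sigma-ru_1)(\sigma-ru_2)}\Big]=O_4(r^{\gamma-1}).\qquad\square
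$$

## 4. Screening: proof of (b)

We use the standard kernel bound for symbols.

**Lemma 2.** Let $X(k)=O_j(r^m)$ on $\mathbb R^3\setminus\{0\}$, with $0<3+m<j$. Away from $x=0$, its inverse Fourier transform is a function bounded by $C|x|^{-3-m}$. If $m<0$, it equals this function as a distribution on all of $\mathbb R^3$.

*Proof.* Take a smooth dyadic partition of unity. Integration by parts bounds the contribution of $r\sim2^l$ by $C2^{l(3+m)}(1+2^l|x|)^{-j}$. Sum over $l\in\mathbb Z$. If $m<0$, the resulting majorant is locally integrable. $\square$

We now substitute $u_1=\omega\cdot v_1$ and $u_2=\omega\cdot v_2$ in the earlier estimates. Each angular derivative then costs at most a factor $\langle v_1\rangle\langle v_2\rangle$, which the decay of $f$ and $\nabla f$ absorbs.

In case (S), (5) gives $\hat\Gamma=O_5(r\langle r\rangle^{-5}\langle v_2\rangle^{-4})$, uniformly in $v_1$. So $\hat\Gamma$ is integrable, and Lemma 2 with $m=1$ gives

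$$
|\Gamma|\lesssim\langle v_2\rangle^{-4}\langle x\rangle^{-4}.\tag{12}
$$

In case (C), let $|v_1|\le R$ with $R\ge1$, and apply Lemma 1 with $M=4R$. For use in the next section, we allow arbitrary $v_2$. Choose $\eta\in C_c^\infty((-1,1);[0,1])$ equal to $1$ on $[-\frac12,\frac12]$, and set

$$
\beta=\eta(r/r_0)\big(1-\eta(u_2/M)\big),\qquad\hat\Gamma^\flat=(1-\beta)\hat\Gamma .
$$

On the support of $1-\beta$, either $r\ge r_0/2$ or $|u_2|\le M$. Thus (5), (10) and Lemma 1(ii) give

$$
\hat\Gamma^\flat=O_4\big(\min(r^{-1},r^{\gamma-1})\langle v_2\rangle^{-4}\big).
$$

Lemma 2, with $m=-1$ and with $m=\gamma-1$, yields

$$
|\Gamma^\flat|\le C_R\langle v_2\rangle^{-4}\min\big(|x|^{-2},|x|^{-2-\gamma}\big).\tag{13}
$$

If $|v_2|\le R$, then $\beta=0$ and $\Gamma^\flat=\Gamma$.

Finally, for $p>1$,

$$
\int_0^\infty\frac{dt}{|x-t\xi|^p}\le\frac2{|\xi|}\int_{d_-}^\infty\frac{ds}{(|b|^2+s^2)^{p/2}}\lesssim\frac{\ell^{1-p}}{|\xi|}.\tag{14}
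$$

The same holds with $\langle x-t\xi\rangle$ on the left and $1+\ell$ on the right. Inserting (12) and (13) into (8) proves (b). $\square$

## 5. Existence: proof of (a)

The boundary condition follows from (b), since $\ell\to\infty$ along $x-t\xi$. It remains to treat the marginal. Fix $|v_1|\le R$; constants may depend on $R$. In case (S), put $\beta=0$. By (5) and Lemma 1(ii),

$$
|n_1-f_1|\lesssim\langle r\rangle^{-2}.\tag{15}
$$

**Step 1: the part removed by the cutoff.** We show that

$$
H(v_2):=\int\frac{\beta\,|\hat\Gamma|}{|k\cdot\xi|}\,dk\qquad\text{satisfies}\qquad\int H\,dv_2\lesssim1.\tag{16}
$$

Only case (C) needs proof. On the support of $\beta$ we have $r\le r_0$ and $|u_1-u_2|\gtrsim\langle u_2\rangle$. So the integrand is at most $Cr^{-2}(|n_2|/\langle u_2\rangle+|a_2|)$. Since $r^{-2}$ is locally integrable, it suffices to bound $\int|n|\langle u\rangle^{-1}dv$ uniformly for $r\le r_0$.

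Put $A(u)=\int_{\omega\cdot v=u}|\nabla f|$. By Cauchy–Schwarz in $u$,

$$
\int\frac{|n|}{\langle u\rangle}\,dv\lesssim r^2\big(\|FE\|_2+\|A\Phi\|_2\big).\tag{17}
$$

Since $f\ge0$, Taylor's formula gives $|\nabla f|\le f/t+Ct\langle v\rangle^{-3}$ for $0<t\le1$. Integrating over the plane and optimizing in $t$ gives $A^2\lesssim F$, a form of Glaeser's inequality. By Lemma 1(i),

$$
\|FE\|_2^2=\int F\Sigma\lesssim r^{-3},\qquad\|A\Sigma\|_2^2\lesssim\int(F|E|)^2\,\Sigma\lesssim r^{-3}.
$$

The function $A$ is Lipschitz, with $|A|+|A'|\lesssim\langle u\rangle^{-2}$. Therefore

$$
\frac{|A(u)-A(s)|}{|u-s|}\lesssim\frac{\langle u\rangle^{-2}+\langle s\rangle^{-2}}{\langle u-s\rangle}\lesssim\frac1{\langle u\rangle\langle s\rangle}.
$$

It follows that

$$
\big|A\Phi-P[A\Sigma]\big|(u)\lesssim\frac1{\langle u\rangle}\int\frac{\Sigma(s)}{\langle s\rangle}\,ds\lesssim\frac{r^{-2}}{\langle u\rangle}.
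$$

As $P$ is bounded on $L^2$, we get $\|A\Phi\|_2\lesssim r^{-2}$. So (17) is bounded, and (16) follows.

**Step 2: the marginal.** For $\lambda>0$, let $g_\lambda$ be (8) with the extra factor $e^{-\lambda t}$. Then

$$
\hat g_\lambda=\frac{\hat\Gamma}{\lambda+ik\cdot\xi}=V\,\frac{a_2n_1-a_1\bar n_2}{u_2-z},\qquad z=u_1-i\lambda/r .
$$

Split $\hat\Gamma$ using $\beta$. By (12)–(14),

$$
|g_\lambda|\lesssim\frac{\langle v_2\rangle^{-4}}{|\xi|\,|b|}+H(v_2).
$$

For every Schwartz function $\psi$, the right side is integrable against $|\psi(x)|\,dx\,dv_2$, uniformly for $|v_1|\le R$. Also $g_\lambda\to g_B$ almost everywhere as $\lambda\to0$, by Section 4. Hence $\int|g_B|\,dv_2$ is locally integrable, and $\int g_\lambda\,dv_2$ converges in $\mathcal S'$ to the marginal $h(\cdot,v_1)$ of $g_B$.

On the Fourier side, for every $k\ne0$, (9) gives

$$
\int\hat g_\lambda\,dv_2=V\big(n_1PF'(z)-a_1PN(z)\big)\longrightarrow n_1-f_1 .
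$$

This convergence is dominated. The part containing $\beta$ is dominated by (16). The remaining part is the Cauchy integral of

$$
(1-\beta)V(n_1F'-a_1N)(u_2)=O_1(r^{-2}\langle u_2\rangle^{-2}),
$$

so it is $O(r^{-2})$ by (P1).

Thus $\hat h=n-f$, and (15) gives the required $L^2$ bound. The right side of (1), evaluated at $g_B$, is now $\Gamma$. Letting $\lambda\to0$ in $(\lambda+\xi\cdot\nabla_x)g_\lambda=\Gamma$ proves the equation. $\square$

## 6. Stability: proof of (c)

**Well-posedness.** Consider the Banach spaces with norms

$$
\sum_{|\kappa|\le j}\|\langle(x,v_1,v_2)\rangle^j\partial^\kappa g\|_{L^1(\mathbb R^9)}.
$$

These norms generate the topology of $\mathcal S$. On each space, free transport is a strongly continuous group and the right side of (1) is a bounded affine map of $g$. Picard iteration gives a unique solution in $C([0,\infty);\mathcal S)$, and (1) shows that it is $C^1$ in time. It is symmetric, because $g_0$ and the right side of (1) are.

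**Factorization.** Fix $k\ne0$ and put $\tau=rt$. On finite measures in $v$, let

$$
L\nu=-iu\,\nu+iVa\int d\nu .
$$

This is the linearized Vlasov operator. For the measure $G=\hat g+f(v_1)\delta(v_1-v_2)$, equation (1) reads

$$
\partial_\tau G=(L\otimes1+1\otimes\bar L)G.
$$

Let $\nu_p(\tau)=e^{\tau L}\delta_p$. Solutions in Duhamel form are unique among finite measures by Gronwall's inequality, so

$$
G(\tau)=\iint\nu_p(\tau)\otimes\bar\nu_{p'}(\tau)\,G(0;dp,dp').\tag{18}
$$

With $\rho_p=\int d\nu_p$, Duhamel's formula is

$$
\nu_p(\tau)=e^{-i\tau u}\delta_p+iVa\int_0^\tau e^{-isu}\rho_p(\tau-s)\,ds.\tag{19}
$$

**The density.** Integrating (19) in $v$ gives the Volterra equation

$$
\rho_p=e^{-i\tau\omega\cdot p}+K*\rho_p\quad\text{on }[0,\infty),\qquad K(s)=iV\int e^{-isu}F'\,du.
$$

By (3), $\int_0^\infty e^{isu}K(s)\,ds=1-\bar\varepsilon(k,u)$.

The curve $u\mapsto\varepsilon(r\omega,u)$ avoids $0$ for every $r$ and stays close to $1$ for large $r$. Its winding number is therefore zero. By the argument principle, $\varepsilon$ has no zeros in the closed lower half-plane, where it tends to $1$ at infinity. Hence $1/\varepsilon-1\in H^2_-$. The Paley–Wiener theorem, and three integrations by parts using (5), give

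$$
1/\bar\varepsilon=\int_{[0,\infty)}e^{isu}\mu(ds),\qquad\mu=\delta_0+Q(s)\,ds,\qquad|Q(s)|\lesssim\langle s\rangle^{-3},
$$

uniformly in $k$. Thus $\mu*(\delta_0-K)=\delta_0$, and

$$
\rho_p(\tau)=e^{-i\tau\omega\cdot p}\,m_\tau(\omega\cdot p),\qquad m_\tau(u)=\int_{[0,\tau]}e^{isu}\mu(ds).
$$

We draw two consequences, both uniform in $k$.

1. $m_\tau\to1/\bar\varepsilon$ in $C^1_b(\mathbb R)$, and $m_\tau$ is bounded in this space.
2. For Schwartz $\psi$, $\int\psi(p)\bar\rho_p(\tau)\,dp=O(\langle\tau\rangle^{-3})$. Indeed, this is the convolution of $\bar\mu$ with a rapidly decaying function, and $\langle\cdot\rangle^{-3}*\langle\cdot\rangle^{-3}\lesssim\langle\cdot\rangle^{-3}$.

**The marginal.** Let $n^\tau(k,v)=f(v)+\hat h(\tau/r,k,v)$ be the first marginal of $G(\tau)$. By (18) and (19),

$$
n^\tau=f\,\bar m_\tau(u)+e^{-i\tau u}\!\int\hat g_0(k,v,p')\bar\rho_{p'}(\tau)\,dp'+iVa\int_0^\tau e^{-isu}\Lambda(\tau,s)\,ds,\tag{20}
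$$

where

$$
\Lambda(\tau,s)=\iint\rho_p(\tau-s)\,\bar\rho_{p'}(\tau)\,G(0;dp,dp').
$$

The first term of (20) tends to $f/\varepsilon$, together with its $v$-gradient. The second term and its $v$-gradient are $O(\langle\tau\rangle^{-2})$.

The contribution of $\hat g_0$ to $\Lambda$ is $O(\langle\tau\rangle^{-3})$. It tends to zero, and it is $O(\langle s\rangle^{-3})$ because $s\le\tau$. The contribution of $f\delta$ to $\Lambda$ is

$$
\int F(u')\,e^{isu'}m_{\tau-s}(u')\,\bar m_\tau(u')\,du'\ \longrightarrow\ \int e^{isu'}S(u')\,du'.
$$

Expanding the two factors $m$ bounds this contribution by

$$
C\iint\langle s+\sigma-\sigma'\rangle^{-3}\,|\mu|(d\sigma)\,|\mu|(d\sigma')\lesssim\langle s\rangle^{-3}.
$$

So dominated convergence applies to the third term of (20). It also applies to its $v$-gradient, which has one more factor $s$. By (3), this term tends to $-Va\,PS$. We have proved that, for all $k\ne0$ and all $v$,

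$$
|n^\tau|+|\nabla_vn^\tau|\le C,\qquad n^\tau\to n,\qquad\nabla_vn^\tau\to\nabla_vn.\tag{21}
$$

**The two limits.** The divergence of the flux is

$$
-i(2\pi)^{-3}\int V\,k\cdot\nabla_v(n^{rt}-f)\,dk .
$$

By (21), it converges for every $v$ to the corresponding expression for $g_B$.

Let $\Gamma^t$ be the right side of (1) at time $t$. Then

$$
\hat\Gamma^t=irV\big(a_1n^{rt}(-k,v_2)-a_2n^{rt}(k,v_1)\big)\longrightarrow\hat\Gamma,
$$

and

$$
g(t)=g_0(x-t\xi,v_1,v_2)+\int_0^t\Gamma^{t-s}(x-s\xi,v_1,v_2)\,ds .
$$

The first term is bounded and tends to $0$ for $\xi\ne0$. Pairing the second with $\psi\in C_c^\infty(\mathbb R^9)$ gives

$$
(2\pi)^{-3}\int_0^t\!ds\int\!dk\,\Big[\iint\hat\psi(-k,v_1,v_2)\,e^{-isk\cdot\xi}\,\hat\Gamma^{t-s}\,dv_1dv_2\Big].
$$

Integrate by parts twice, in $v_1$ for the term containing $a_1$ and in $v_2$ for the term containing $a_2$. No derivative falls on $n^\tau$. By (21), the bracket is at most $Cr|V|\langle rs\rangle^{-2}$, which is integrable in $(s,k)$.

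By dominated convergence, the limit is $\int_0^\infty\langle\Gamma(\cdot-s\xi),\psi\rangle\,ds$. By (12) and Fubini's theorem, this equals $\langle g_B,\psi\rangle$. $\square$

## 7. The hypotheses of [VW] imply ours

Our $V$ is the multiplier of convolution with $\phi$, the role played by $\hat\phi$ in [VW]. Our $\alpha$ is their $\alpha^-$.

Their Assumption 2.12 gives our regularity and decay of $f$. Their Assumption 2.13 states that $\alpha\notin[0,\infty)$ and $\varepsilon\ne0$.

For stability they use Assumption 2.15. It requires $f$ to be Schwartz and $|\varepsilon|$ to be uniformly bounded below, so it implies (S). Their propagator $\mathcal G(t)$ is, in Fourier variables, exactly (18) with $f\delta$ subtracted.

It remains to derive (2). Let $u_\pm(r,\omega)\sim\pm1/r$ be the large roots of $\operatorname{Re}\alpha=r^2$. Take the last inequality of their Assumption 2.17 (for $\gamma=0$) or 2.18 (for $\gamma=1$), at the single value $y=0$ of their auxiliary variable. It bounds the sixth derivatives, and hence by integration the lower ones, of

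$$
\Theta_\pm(r,\omega)=r^{-\gamma}\theta(\omega,u_\pm(r,\omega))
$$

for small $r$. By (4), every $u$ of large modulus is such a root, with

$$
r=|u|^{-1}(1+u^{-1}\operatorname{Re}q)^{1/2}.
$$

This $r$ is comparable to $|u|^{-1}$, and it remains $O(|u|^{-1})$ under up to six of the fields in (2). The chain rule applied to $\theta=r^\gamma\Theta_\pm(r,\omega)$ gives (2).

The theorem therefore contains Theorems 2.20, 2.21 and 2.22 of [VW].
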